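\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the transition time trichotomy\\
for queue-based random-access networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a complete bipartite network of servers whose activation rates grow with their queue lengths. Borst, den Hollander, Nardi and Sfragara showed that, for long initial queues, the time needed to pass activity from one half of the network to the other has an exponential, a truncated polynomial or a deterministic limit law.

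We give a short and self-contained proof of their theorem. The limit law comes from one explicit test function, and the queues are controlled by counting activations. The proof needs neither large deviation principles nor results on models with deterministic rates, and it includes the uniform integrability required for the mean.

\medskip\noindent
\emph{Keywords:} Random-access networks, transition time, metastability, martingales.\\
\emph{MSC2020:} 60K25, 60K30, 90B15, 90B18.
\end{abstract}

\section{Introduction}
\label{S1}

The problem and its history are described in Section~\ref{S1.1}, the model in Section~\ref{S1.2}, and the results in Section~\ref{S1.3}. Section~\ref{S1.4} explains the method, records the origin of its ingredients, and gives the plan of the paper.

\subsection{Motivation and background}
\label{S1.1}

In a wireless random-access network, a server may transmit only while the servers that interfere with it are silent. If servers compete aggressively, then one group of them can hold the medium for a long time and starve the others. The simplest setting for this \emph{metastable} behavior is a complete bipartite interference graph with parts $U$ and $V$. Starvation is then measured by the \emph{transition time} from the state in which all of $U$ is active to the state in which all of $V$ is active.

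For \emph{fixed} activation rates, Zocca, Borst and van Leeuwaarden \cite{ZBvL} reduced the dynamics on complete partite graphs to birth-and-death chains. In particular, they showed that if the nodes in $U$ activate at a large rate $b$, then the time until they are all inactive is approximately exponential with mean $b^{|U|-1}/|U|$. More general bipartite graphs were treated by den Hollander, Nardi and Taati \cite{dHNT}, and rates that are \emph{deterministic functions of time} by Borst, den Hollander, Nardi and Taati \cite{BdHNT}.

With \emph{queue-based} rates, the activity of the servers and the lengths of the queues influence each other. Fluid limits for such networks are studied in \cite{GBW,Cas}. The transition time on the complete bipartite graph was determined by Borst, den Hollander, Nardi and Sfragara \cite{BdHNS}, and their theorem is the starting point for the work on general and on dynamic bipartite graphs in \cite{BdHNS2,Sfr}. Their proof, the only earlier one that we know of, has three layers. Path large deviations for the input, and Cram\'er estimates for the output of an auxiliary model, confine the queues to tubes. Two couplings then compare the network with models that have deterministic rates. Finally, the asymptotics for those models are taken from \cite{BdHNT}, which in turn rests on \cite{dHNT}.

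In the present paper we work directly with the queue-based network. The only tools in the proof are the Markov property, optional stopping, Doob's inequality, and the fact that the expected number of jumps of a given type equals the expected integral of their rate.

\subsection{Mathematical model}
\label{S1.2}

The model is that of \cite{BdHNS}. Let $U$ and $V$ be disjoint, finite and non-empty sets of nodes, and put $n=|U|$. Two nodes are neighbors when one lies in $U$ and the other in $V$.

\begin{definition}[{\bf Activity process}]
We write $X_i(t)=1$ if node $i$ is active at time $t$, and $X_i(t)=0$ otherwise. Neighbors are never active together. Each node $i$ carries a Poisson process $D_i$ of rate $1$, and a Poisson point process $\Pi_i$ of unit intensity on $(0,\infty)^2$. At a tick of $D_i$ the node becomes or stays inactive. At a point $(t,w)$ of $\Pi_i$ with $w<r_i(t-)$ it becomes or stays active, unless one of its neighbors is active. We call $r_i$ the \emph{activation rate}.

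Let $u$ and $v$ be the states in which the set of active nodes is $U$ and $V$, respectively. The \emph{transition time} is $\tau_v=\inf\{t\geq0\colon X(t)=v\}$.
\end{definition}

\begin{definition}[{\bf Queue lengths}]
Packets arrive at node $i$ at the times of a Poisson process, of rate $\lambda_U$ for $i\in U$ and $\lambda_V$ for $i\in V$. Their sizes are independent and exponential with parameter $\mu$. With $A_i(t)$ the total size of the packets that have arrived by time $t$, the queue length is
\begin{equation}
\label{queue}
Q_i(t)=Q_i(0)+A_i(t)-c\int_0^tX_i(s)\,ds .
\end{equation}
The loads $\rho_U=\lambda_U/\mu$ and $\rho_V=\lambda_V/\mu$ lie in $(0,c)$. All the processes $A_i,D_i,\Pi_i$ are independent, and $(\F_t)_{t\geq0}$ is the filtration that they generate.
\end{definition}

Except where stated otherwise, $X(0)=u$, $Q_i(0)=\gamma_Ur$ for $i\in U$, and $Q_j(0)=\gamma_Vr$ for $j\in V$. Here $\gamma_U\geq\gamma_V>0$ are fixed and $r\to\infty$. We abbreviate
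\begin{equation}
a=c-\rho_U,\qquad T=\gamma_Ur/a .
\end{equation}
Let $\mathcal G$ be the class of continuous non-decreasing functions on $\mathbb R$ that vanish on $(-\infty,0]$ and tend to infinity at $+\infty$.

\begin{definition}[{\bf Models}]
Let $g_U,g_V\in\mathcal G$ and $\delta>0$. The activation rates at time $t\geq 0$ are as follows.
\begin{center}
\begin{tabular}{lll}
 & node $i\in U$ & node $j\in V$\\ \hline
\emph{internal model} & $g_U(Q_i(t))$ & $g_V(Q_j(t))$\\
\emph{lower external model} & $g_U(\gamma_Ur-at-\delta r)$ & $g_V(\gamma_Vr+\rho_Vt+\delta r)$\\
\emph{upper external model} & $g_U(\gamma_Ur-at+2\delta r)$ & $g_V(\gamma_Vr+\rho_Vt-\delta r)$
\end{tabular}
\end{center}
In the internal model a node is, in addition, switched off when its queue becomes empty. The queues play no role in the external models.
\end{definition}

The superscripts int, low and upp indicate the model. Quantities without a superscript belong to the internal model, and we write $\tau=\tau_v^{\rm int}$.

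\subsection{Main theorems}
\label{S1.3}

The main theorem of \cite{BdHNS} has two parts, which we state separately.

\begin{theorem}[{\bf Sandwich}]
\label{thm:sandwich}
Let $g_U,g_V\in\mathcal G$ and $0<\delta\leq\gamma_V$. If the three models are built from the same processes $D_i$ and $\Pi_i$, then
\begin{equation}
\lim_{r\to\infty}\Pp\big(\tau_v^{\rm low}\leq\tau_v^{\rm int}\leq\tau_v^{\rm upp}\big)=1 .
\end{equation}
\end{theorem}

For the second part we assume that, for some $G,\beta\in(0,\infty)$,
\begin{equation}
\label{rates}
g_U(x)\sim Gx^\beta,\qquad g_V(x)/g_U(x)\to\infty,\qquad x\to\infty .
\end{equation}
Put $\kappa=\beta(n-1)$ and $C=a/(a+nG^{1-n})\in(0,1)$. Define $F_c$, and $\mathcal P(x)$ for $x\geq0$, by
\begin{equation}
\label{table}
\begin{array}{lll}
\kappa<1\colon\quad & F_c=\gamma_U^{\kappa}G^{n-1}/n, & \mathcal P(x)=e^{-x},\\[0.15cm]
\kappa=1\colon & F_c=\gamma_U/(a+nG^{1-n}),\quad & \mathcal P(x)=\big((1-Cx)^+\big)^{(1-C)/C},\\[0.15cm]
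\kappa>1\colon & F_c=\gamma_U/a, & \mathcal P(x)=\one_{\{x<1\}} .
\end{array}
\end{equation}

\begin{theorem}[{\bf Transition time in the internal model}]
\label{thm:main}
Let $g_U,g_V\in\mathcal G$ satisfy \eqref{rates}. Then
\begin{equation}
\label{mean}
\E[\tau_v^{\rm int}]=F_c\,r^{1\wedge\beta(|U|-1)}\,[1+o(1)],\qquad r\to\infty,
\end{equation}
and
\begin{equation}
\label{law}
\lim_{r\to\infty}\Pp\bigg(\frac{\tau_v^{\rm int}}{\E[\tau_v^{\rm int}]}>x\bigg)=\mathcal P(x)
\end{equation}
for all $x\geq0$, with the exception of $x=1$ when $\kappa>1$.
\end{theorem}

\begin{remark}[{\bf Two corrections}]
The statement in Section~1.3 of the arXiv version of \cite{BdHNS} differs from the above in two places. First, the exponent in \eqref{mean} is printed there with $\vee$ instead of $\wedge$. This is a misprint: the computation in Section~4.1 of \cite{BdHNS} and the restatement in \cite{BdHNS2} both give the minimum. Second, \eqref{law} is asserted there also at the jump of $\mathcal P$, that is, for $\kappa>1$ and $x=1$. Appendix~\ref{APP} shows that this assertion is false in general, so the exception cannot be removed.
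\end{remark}

\subsection{Discussion and outline}
\label{S1.4}

{\bf Interpretation of the trichotomy.}
Suppose that the nodes in $U$ activate at a large rate $b$. The network leaves $u$ at rate $n$. When $k$ nodes in $U$ are inactive, the next transition is a deactivation with probability about $(n-k)/(kb)$. The product over $k=1,\dots,n-1$ is $b^{1-n}$, so $U$ falls silent at a rate of about $nb^{1-n}$. Since $b$ is of order $r^\beta$, this rate integrates to order $r^{1-\kappa}$ over a time of order $r$. The transition therefore happens long before the queues in $U$ drain if $\kappa<1$, while they drain if $\kappa=1$, and only around the draining time $T$ if $\kappa>1$.

\medskip\noindent
{\bf Proofs.}
Two observations replace the three layers described in Section~\ref{S1.1}.
\begin{itemize}
\item[(1)] A node cannot activate much more often than it deactivates, and it deactivates at unit rate. Hence a node with a long queue is rarely inactive unless it is blocked. This gives a tube for the queue lengths, in $L^1$ and from any initial state (Lemma~\ref{lem:tube}).
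\item[(2)] The leading term of the probability that $U$ falls silent before the network returns to $u$ can serve as a test function. If we slightly overstate $b$ in it, then we get a supermartingale, and if we slightly understate $b$, then we get a submartingale (Lemma~\ref{lem:test}). The slack absorbs both the randomness of the rates and their variation in time.
\end{itemize}
The sandwich is not used in the proof of Theorem~\ref{thm:main}. In \cite{BdHNS} the mean is read off from the sandwich, but an inequality that holds with high probability does not by itself control expectations. We obtain the required uniform integrability with the help of an iteration of the tube estimate (Lemma~\ref{lem:linear}).

\medskip\noindent
{\bf Sources.}
The theorems, the use of tubes, and the observation that $V$ takes over almost at once after $U$ falls silent are due to \cite{BdHNS}. The monotone coupling in Section~\ref{S3} is the one used in \cite{dHNT,BdHNT,BdHNS}. Counting the active nodes of one part is the reduction made in \cite{ZBvL}. Lemma~\ref{lem:linear} is a drift argument with state-dependent time steps, a method of Malyshev and Men'shikov \cite{MM} and Meyn and Tweedie \cite{MT} that is applied to queueing networks in \cite{Dai}. Correcting a test function to account for a fast variable is a standard device in averaging; see for instance \cite{LN}. No result from any of these papers is assumed below.

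\medskip\noindent
{\bf Outline.}
Section~\ref{S2} contains the estimates for the queues. Theorem~\ref{thm:sandwich} is proved in Section~\ref{S3} and Theorem~\ref{thm:main} in Section~\ref{S4}. Appendix~\ref{APP}, which is not needed for either proof, deals with the jump of $\mathcal P$.

\section{Bounds for the queue length processes}
\label{S2}

In this section $g_U,g_V\in\mathcal G$ are arbitrary, and the three lemmas hold for \emph{every initial state} of the internal model. We write $|Q(t)|=\sum_{i\in U}Q_i(t)$ for the total queue length in $U$. The letters $K,K_1,K_2$ denote finite constants that depend neither on $r$ nor on the initial state, and $K$ may change from line to line.

We begin with two situations in which the transition has a fair chance of being completed quickly.

\begin{lemma}[{\bf Short queues in $U$, activity in $V$}]
\label{lem:finish}
\mbox{}
\begin{itemize}
\item[(i)] For every $B>0$ there is a $p_B>0$ such that $\Pp(\tau\leq2)\geq p_B$ whenever $|Q(0)|\leq B$.
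\item[(ii)] $\E\int_0^\tau X_j(t)\,dt\leq K$ for all $j\in V$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $B_0$ with $g_V(B_0)\geq1$, and call a packet \emph{large} if its size exceeds $B_0+2c$. Let $\mathcal V$ be the event that, for every $j\in V$, a large packet arrives at $j$ during $(0,1)$, $\Pi_j$ has a point in $(1,2)\times(0,1)$, and $D_j$ does not tick during $(0,2]$. Its probability $p>0$ does not depend on the initial state. On $\mathcal V$ the queues in $V$ exceed $B_0$ throughout $[1,2]$. So if $\mathcal V$ occurs and all of $U$ is inactive throughout $[1,2]$, then $X(2)=v$.

(i) All of $U$ is inactive throughout $[1,2]$ if, for every $i\in U$, no packet arrives at $i$ during $(0,2]$, $\Pi_i$ has no point in $(0,2]\times(0,g_U(B)]$, and $D_i$ ticks during $(0,1)$. This event is independent of $\mathcal V$, and its probability is positive and depends only on $B$.

(ii) Wait until $j$ receives a large packet while it is active. The expected active time of $j$ during this wait is at most $1/\lambda'$, where $\lambda'>0$ is the arrival rate of large packets. With probability $p$, the event $\mathcal V$ occurs in the next two units of time. In that case $j$ stays active and blocks $U$, so $v$ is reached. Otherwise, start waiting again after these two units. The expected number of attempts is at most $1/p$, which gives the bound $(2+1/\lambda')/p$.
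\end{proof}

We compare the queue lengths with the paths
\begin{equation}
\bar Q_i(t)=(Q_i(0)-at)^+,\quad i\in U,\qquad\quad \bar Q_j(t)=Q_j(0)+\rho_Vt,\quad j\in V .
\end{equation}
Put $\Delta(t)=\max_{i\in U\cup V}|Q_i(t)-\bar Q_i(t)|$ and
\begin{equation}
\eta(h)=\sqrt h+\frac{h}{1+g_U(\sqrt h)},\qquad h\geq1 .
\end{equation}
Note that $1\leq\eta(h)\leq2h$, and that $\eta(h)=o(h)$ as $h\to\infty$.

\begin{lemma}[{\bf Tube}]
\label{lem:tube}
$\E\big[\sup_{t\leq\tau\wedge h}\Delta(t)\big]\leq K\eta(h)$ for all $h\geq1$.
\end{lemma}

\begin{proof}
Let $W_i=\sup_{t\leq h}|A_i(t)-\E A_i(t)|$. Doob's $L^2$ inequality gives $\E W_i\leq K\sqrt h$. Fix $t\leq\tau\wedge h$. For $j\in V$ we have $|Q_j(t)-\bar Q_j(t)|\leq W_j+c\int_0^\tau X_j(s)\,ds$, and Lemma~\ref{lem:finish}(ii) applies. For $i\in U$ we have $Q_i(t)\geq\bar Q_i(t)-W_i$. It remains to bound $Q_i(t)$ from above.

Let $J_i$ be the amount of time in $[0,h]$ during which $Q_i>\sqrt h$ while $i$ and all of $V$ are inactive. At such times $i$ activates at rate at least $g_U(\sqrt h)$. Between two activations of $i$ there is a tick of $D_i$ or, if the queue has run empty, the arrival of a packet. Hence $g_U(\sqrt h)\,\E J_i\leq1+(1+\lambda_U)h$. Since also $J_i\leq h$,
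\begin{equation}
\label{idle}
\E J_i\leq\frac{Kh}{1+g_U(\sqrt h)} .
\end{equation}
Let $s=\sup\{s'\leq t\colon Q_i(s')\leq\sqrt h\}$, with $\sup\emptyset=0$. During $(s,t]$, node $i$ is inactive for a time at most $I_i=J_i+\sum_{j\in V}\int_0^\tau X_j(s')\,ds'$. With the convention $Q_i(0-)=Q_i(0)$, it follows from \eqref{queue} that
\[
Q_i(t)\leq Q_i(s-)-a(t-s)+2W_i+cI_i .
\]
Either $s=0$, or $Q_i(s-)\leq\sqrt h$ because queues only jump upwards. In both cases $Q_i(t)\leq\bar Q_i(t)+\sqrt h+2W_i+cI_i$. The error does not depend on $t$, and its mean is at most $K\eta(h)$ by \eqref{idle} and Lemma~\ref{lem:finish}(ii).
\end{proof}

\begin{lemma}[{\bf Mean remaining time}]
\label{lem:linear}
$\E[(\tau-t)^+]\leq K\,\E\big[(1+|Q(t)|)\one_{\{\tau>t\}}\big]$ for all $t\geq0$.
\end{lemma}

\begin{proof}
By the Markov property it suffices to take $t=0$. Define $t_0=0$ and $t_{k+1}=t_k+2+|Q(t_k)|/a$. Since $\bar Q_i(t_1)=0$ for $i\in U$, Lemma~\ref{lem:tube} gives
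\[
\E\big[|Q(t_1)|\one_{\{\tau>t_1\}}\big]\leq K\eta(t_1)\leq\tfrac12|Q(0)|+K_1 .
\]
Put $B=4(K_1+1)$ and $L=(K_1+1)/p_B$. By Lemma~\ref{lem:finish}(i),
\begin{align*}
\E\big[(|Q(t_1)|+L)\one_{\{\tau>t_1\}}\big]
&\leq\tfrac12|Q(0)|+K_1+L-(K_1+1)\one_{\{|Q(0)|\leq B\}}\\
&\leq(|Q(0)|+L)-\big(1+\tfrac14|Q(0)|\big).
\end{align*}
Apply this inequality at each time $t_k<\tau$ and sum over $k$, to get
\[
\E\sum_{k\geq0}\big(1+\tfrac14|Q(t_k)|\big)\one_{\{\tau>t_k\}}\leq|Q(0)|+L .
\]
The claim follows because $\tau\leq\sum_{k\geq0}(t_{k+1}-t_k)\one_{\{\tau>t_k\}}$.
\end{proof}

From now on we use the initial state of Section~\ref{S1.2}. Then $\bar Q_i(T)=0$ for $i\in U$, and Lemmas~\ref{lem:tube} and~\ref{lem:linear} immediately give the following.

\begin{corollary}[{\bf Good behavior}]
\label{cor:good}
As $r\to\infty$,
\[
\E\Big[\sup_{t\leq\tau\wedge2T}\Delta(t)\Big]\leq K\eta(2T)=o(r),\qquad
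\E[(\tau-T)^+]\leq K\eta(T)=o(r).
\]
\end{corollary}

\section{Coupling the internal and the external models}
\label{S3}

In this section we derive the sandwich from Corollary~\ref{cor:good}.

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Note that $\delta r/a\leq T$. By Corollary~\ref{cor:good}, the following all hold with probability tending to $1$:
\begin{itemize}
\item[(a)] $\tau\leq T+\delta r/a$, and $\Delta(t)\leq\delta r/2$ for all $t\leq\tau$;
\item[(b)] every $D_i$, $i\in U$, ticks between the times $T-\delta r/a$ and $T-\delta r/(2a)$.
\end{itemize}
We work on this event. For $t\leq\tau$ we have $\gamma_Ur-at\geq-\delta r$, so (a) yields
\[
r_i^{\rm low}(t)\leq r_i^{\rm int}(t)\leq r_i^{\rm upp}(t),\quad i\in U,\qquad\quad
r_j^{\rm upp}(t)\leq r_j^{\rm int}(t)\leq r_j^{\rm low}(t),\quad j\in V .
\]
Write $x\preceq x'$ if $x_i\geq x_i'$ for all $i\in U$ and $x_j\leq x_j'$ for all $j\in V$. We claim that
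\begin{equation}
\label{order}
X^{\rm upp}(t)\preceq X^{\rm int}(t)\preceq X^{\rm low}(t),\qquad t\leq\tau .
\end{equation}
This is true at time $0$, and a tick of a deactivation clock preserves it. Consider two of the models, in states $x\preceq x'$ as in \eqref{order}. If $i\in U$ activates in $x'$, then $V$ is inactive in $x'$ and hence in $x$. The rate of $i$ is at least as large in the model in state $x$, so the same point of $\Pi_i$ makes or keeps $i$ active there. Symmetrically, if $j\in V$ activates in $x$, then it becomes or stays active in $x'$.

It remains to consider a node $i$ that is switched off in the internal model because its queue is empty. By (a), this requires $i\in U$ and $t\geq T-\delta r/(2a)$. Then $i$ is already inactive in the lower external model, by (b) and because its rate there vanishes from time $T-\delta r/a$ onwards. So the order is again preserved, which proves \eqref{order}. Since $v$ is the largest state for $\preceq$, the theorem follows.
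\end{proof}

\section{Transition times}
\label{S4}

In this section we assume \eqref{rates} and prove Theorem~\ref{thm:main}. Section~\ref{S4.1} estimates the time until $U$ falls silent, and Section~\ref{S4.2} shows that $v$ is reached just afterwards. The limit law is identified in Section~\ref{S4.3} and the mean in Section~\ref{S4.4}.

For $0\leq t<T$, put
\begin{equation}
b(t)=G(\gamma_Ur-at)^\beta,\qquad \nu(t)=n\,b(t)^{1-n},\qquad \Lambda(t)=\int_0^t\nu(s)\,ds .
\end{equation}
Fix $y\in(0,1)$, take $r$ large, and let
\begin{equation}
\sigma=yT\wedge\inf\{t\geq0\colon\Delta(t)\geq r/\log r\}.
\end{equation}
Since $\eta(2T)=O(r^{1/2}+r^{1-\beta/2})$, Corollary~\ref{cor:good} and Markov's inequality give
\begin{equation}
\label{noexit}
\Pp(\sigma<\tau\wedge yT)\to0 .
\end{equation}
No queue is empty during $[0,\sigma]$. Moreover, by \eqref{rates}, for $t<\sigma$, $i\in U$ and $j\in V$,
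\begin{equation}
\label{intube}
g_U(Q_i(t))=b(t)[1+o(1)]\asymp r^\beta,\qquad g_V(Q_j(t))\geq g_V(\gamma_Vr/2)\gg r^\beta .
\end{equation}
Here and in the two lemmas below, the error terms are bounded by deterministic quantities, uniformly in the time variables.

\subsection{Deactivation of the nodes in $U$}
\label{S4.1}

Let $H(t)$ be the number of inactive nodes in $U$, and let $\theta_s=\inf\{t\geq s\colon H(t)=n\}$. Clearly $\theta_0\leq\tau$.

\begin{lemma}[{\bf Two-sided tail bound}]
\label{lem:test}
Fix $z>0$. For $r$ large and $0\leq s\leq t\leq yT$,
\begin{align}
\Pp(\theta_s\wedge\sigma>t\mid\F_s)&\leq[1+o(1)]\,e^{-z^{1-n}[\Lambda(t)-\Lambda(s)]}&&\text{if }z>1,\label{upper}\\
\Pp(\theta_0>t\wedge\sigma)&\geq e^{-z^{1-n}\Lambda(t)}&&\text{if }z<1.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Define $\phi_t(0)=0$,
\[
\phi_t(k)=\binom{n-1}{k-1}^{-1}\big(zb(t)\big)^{k-n},\quad 1\leq k\leq n,
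\qquad
Z(t)=e^{z^{1-n}\Lambda(t)}\big[1-\phi_t(H(t))\big].
\]
Then $\phi_t(n)=1$, $\phi_t(k)=o(1)$ for $k<n$, and
\begin{equation}
\label{identities}
n\phi_t(1)=z^{1-n}\nu(t),\qquad (n-k)\phi_t(k+1)=kzb(t)\phi_t(k),\quad 1\leq k<n .
\end{equation}

Suppose that $t<\sigma$ and $H(t)=k<n$, so that all of $V$ is inactive. Then $H$ moves up at rate $n-k$. It moves down at a rate $d$ that is the sum of $g_U(Q_i(t))$ over the $k$ inactive nodes in $U$, so $d=kb(t)[1+o(1)]$ by \eqref{intube}. Suppressing $t$, we find that the drift of $Z$ is $e^{z^{1-n}\Lambda}$ times
\begin{equation}
\label{drift}
n\phi(1)[1-\phi(k)]-\partial_t\phi(k)-(n-k)[\phi(k+1)-\phi(k)]+d\,[\phi(k)-\phi(k-1)] .
\end{equation}
For $k=0$ the last term is absent and \eqref{drift} vanishes. For $1\leq k<n$, each of $\phi(1)$, $\partial_t\phi(k)$ and $d\,\phi(k-1)$ is $O(\phi(k))$; for the derivative, use $b'/b=O(1/r)$. By \eqref{identities}, the expression in \eqref{drift} therefore equals
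\[
\phi(k)\,[d-kzb+O(1)]=kb\,\phi(k)\,[1-z+o(1)] .
\]
For fixed $r$, both $Z$ and the jump rates are bounded up to time $\sigma$. Hence, for $r$ large, $Z$ run from time $s$ and stopped at $\theta_s\wedge\sigma$ is a non-negative supermartingale if $z>1$, and a submartingale if $z<1$.

If $z>1$, then on the event $\{\theta_s\wedge\sigma>s\}$,
\[
e^{z^{1-n}\Lambda(s)}\geq Z(s)\geq\E[Z(t\wedge\theta_s\wedge\sigma)\mid\F_s]
\geq[1-o(1)]\,e^{z^{1-n}\Lambda(t)}\,\Pp(\theta_s\wedge\sigma>t\mid\F_s).
\]
Off this event \eqref{upper} is trivial. If $z<1$, then, because $Z$ vanishes when $H=n$,
\[
1=Z(0)\leq\E[Z(t\wedge\theta_0\wedge\sigma)]\leq e^{z^{1-n}\Lambda(t)}\,\Pp(\theta_0>t\wedge\sigma).\qedhere
\]
\end{proof}

\subsection{Negligible gap}
\label{S4.2}

\begin{lemma}[{\bf Takeover by $V$}]
\label{lem:gap}
For every $\epsilon>0$, $\Pp(\tau\wedge\sigma>\theta_s+\epsilon\mid\F_s)=o(1)$ uniformly in $s\geq0$.
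\end{lemma}

\begin{proof}
Condition on $\F_{\theta_s}$, and assume that $\theta_s<\tau\wedge\sigma$. Call an activation in $U$ or a deactivation in $V$ a \emph{setback}. Let $\zeta$ be the minimum of $\tau\wedge\sigma$ and the time of the first setback after $\theta_s$. During $[\theta_s,\zeta)$ some node in $V$ is inactive and not blocked, so activations in $V$ occur at rate at least $g_V(\gamma_Vr/2)$. At most $|V|$ of them occur in $(\theta_s,\zeta]$. Hence the mean of $\zeta-\theta_s$ is at most $|V|/g_V(\gamma_Vr/2)=o(r^{-\beta})$. Setbacks occur at rate $O(r^\beta)$, by \eqref{intube}. So with probability $1-o(1)$ we have both $\zeta=\tau\wedge\sigma$ and $\zeta-\theta_s\leq\epsilon$.
\end{proof}

\subsection{Law of the transition time}
\label{S4.3}

\begin{proposition}[{\bf Survival probability}]
\label{prop:survival}
For every $y\in(0,1)$,
\[
\lim_{r\to\infty}\ \sup_{0\leq t<yT}\big|\Pp(\tau>t)-e^{-\Lambda(t)}\big|=0 .
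\]
\end{proposition}

\begin{proof}
For $z<1$, the inequality $\theta_0\leq\tau$ together with \eqref{noexit} and \eqref{lower} gives
\[
\Pp(\tau>t)\geq\Pp(\theta_0>t\wedge\sigma)-o(1)\geq e^{-z^{1-n}\Lambda(t)}-o(1).
\]
For $z>1$ and $\epsilon>0$, we combine \eqref{noexit}, Lemma~\ref{lem:gap} and \eqref{upper} with the bound $\nu\leq n$ on $[0,yT]$, to get
\[
\Pp(\tau>t)\leq\Pp(\theta_0\wedge\sigma>t-\epsilon)+o(1)\leq e^{-z^{1-n}\Lambda(t)+n\epsilon}+o(1).
\]
(The last step is trivial if $t<\epsilon$.) Now let $\epsilon\downarrow0$ and $z\to1$, and note that $e^{-z^{1-n}w}\to e^{-w}$ uniformly in $w\geq0$.
\end{proof}

Put $M=F_c\,r^{1\wedge\kappa}$. We read off the limit of $\Pp(\tau>xM)$ in the three regimes.
\begin{itemize}
\item {\bf Case $\kappa<1$.} Here $M=1/\nu(0)=o(r)$, so $\Lambda(xM)\to x$. The limit is $e^{-x}$.
\item {\bf Case $\kappa=1$.} Here $M=CT$ and $\nu(t)=\frac{1-C}{C}\,(T-t)^{-1}$, so $e^{-\Lambda(xM)}=(1-Cx)^{(1-C)/C}$ for $x<1/C$. Since this tends to $0$ as $x\uparrow1/C$, the limit is $0$ for $x\geq1/C$.
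\item {\bf Case $\kappa>1$.} Here $M=T$ and $\Lambda(xM)=O(r^{1-\kappa})$ for $x<1$, so the limit is $1$. For $x>1$ the limit is $0$, by Corollary~\ref{cor:good}.
\end{itemize}
Thus $\tau/M$ converges in distribution to the law with tail $\mathcal P$. In all three cases this law has mean $\int_0^\infty\mathcal P(x)\,dx=1$.

\subsection{Mean of the transition time}
\label{S4.4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to bound $\tau/M$ by the sum of a uniformly integrable family and a non-negative term whose mean tends to $0$. Indeed, Section~\ref{S4.3} then gives $\E[\tau]/M\to1$, which is \eqref{mean}. Consequently $\tau/\E[\tau]$ has the same limit law as $\tau/M$, which is \eqref{law}.

If $\kappa\geq1$, then $M\asymp r$, and we use $\tau\leq T+(\tau-T)^+$ and Corollary~\ref{cor:good}.

Let $\kappa<1$. Take $y=\frac12$, and $z>1$ so close to $1$ that $\exp(-z^{1-n})<\frac12$. For $r$ large we have $M\geq1$. Since $\nu$ is non-decreasing, $\Lambda(s+M)-\Lambda(s)\geq M\nu(0)=1$ whenever $s+M\leq yT$. Lemmas~\ref{lem:test} and~\ref{lem:gap} therefore give, for $r$ large and all $s\geq0$,
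\[
\Pp(\tau\wedge\sigma>s+2M\mid\F_s)\leq\Pp(\theta_s\wedge\sigma>s+M\mid\F_s)+\Pp(\tau\wedge\sigma>\theta_s+1\mid\F_s)\leq\tfrac12 ,
\]
where the first term of the sum vanishes if $s+M>yT$. By iteration,
\begin{equation}
\label{geometric}
\Pp(\tau\wedge\sigma>2kM)\leq2^{-k},\qquad k\in\mathbb N,
\end{equation}
so $(\tau\wedge\sigma)/M$ is uniformly integrable. With $h=r/\log^2r$ we have
\begin{equation}
\label{split}
\tau\leq\tau\wedge\sigma+h\,\one_{\{\sigma\leq h\}}+(\tau-h)^+ ,
\end{equation}
and it remains to show that the last two terms have vanishing mean.

By \eqref{queue}, $\Delta(t)\leq\max_iA_i(h)+2ch$ for all $t\leq h$. Since $\E[e^{\mu A_i(h)/2}]\leq e^{Kh}$, Markov's inequality gives
\[
\Pp(\sigma\leq h)\leq K\exp\big(Kh-\mu r/(2\log r)\big),
\]
which decays faster than any power of $r$. By \eqref{geometric}, so does $\Pp(\tau>h)\leq\Pp(\sigma\leq h)+\Pp(\tau\wedge\sigma>h)$. Finally, $Q_i(h)\leq\gamma_Ur+A_i(h)$ for $i\in U$, so Lemma~\ref{lem:linear} and the Cauchy--Schwarz inequality yield
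\[
\E[(\tau-h)^+]\leq Kr\,\Pp(\tau>h)^{1/2}\to0 .
\]
Hence both remainder terms in \eqref{split} tend to $0$ in mean.
\end{proof}

\appendix

\section{Appendix: the jump of the limit law}
\label{APP}

For $\kappa>1$ we have $\mathcal P(1)=0$. The following result shows that \eqref{law} can fail at this point.

\begin{proposition}[{\bf Failure at $x=1$}]
Assume \eqref{rates} with $n\geq2$ and $\beta>2$. Then $\liminf_{r\to\infty}\Pp(\tau>\E[\tau])>0$.
\end{proposition}

\begin{proof}
Since $\eta(T)=O(\sqrt r)$, Corollary~\ref{cor:good} gives $\E[\tau]\leq h$ with $h=T+K_2\sqrt r$. Let $\mathcal A$ be the event that, for every $i\in U$, the centered input $A_i(t)-\rho_Ut$ exceeds $-\gamma_Ur/4$ on $[0,T/2]$ and exceeds $aK_2\sqrt r+\sqrt h$ on $[T/2,h]$. The last threshold is $O(\sqrt r)$. By Donsker's theorem, each centered input, rescaled by $r$ in time and by $\sqrt r$ in space, converges to a non-degenerate Brownian motion. As the inputs are independent, $\liminf_{r\to\infty}\Pp(\mathcal A)>0$.

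On $\mathcal A$, for $r$ large, all queues in $U$ exceed $\sqrt h$ throughout $[0,h]$, by \eqref{queue}. On this event, $\theta_0\leq h$ requires that the deactivation clock of the last active node in $U$ ticks while another node $i\in U$ is inactive, has $Q_i>\sqrt h$, and is not blocked. By \eqref{idle}, the expected number of such ticks during $[0,h]$ is at most $n\sum_{i\in U}\E J_i=O(r^{1-\beta/2})=o(1)$. Therefore $\Pp(\tau>\E[\tau])\geq\Pp(\theta_0>h)\geq\Pp(\mathcal A)-o(1)$.
\end{proof}

\end{document}
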